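# Moduli and weak compact generation in free Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés, Tradacete and Villanueva proved that, for $p>2$, the moduli of the unit vectors in $\mathrm{FBL}[\ell_p]$ span $\ell_r$, where $1/r=1/2+1/p$. They deduced that $\mathrm{FBL}[\ell_p(\Gamma)]$ is weakly compactly generated (WCG). We prove the lower $\ell_r$-estimate for every uniformly minimal sequence in every space of type 2 and cotype $p$, and determine exactly when the upper estimate holds. We characterize the Banach spaces $E$ for which $\mathrm{FBL}[E]$ is weakly Lindelöf determined, and those for which it embeds in a WCG space. Finally, we construct a non-WCG space $E$, of the least possible density, such that $\mathrm{FBL}[E]$ is WCG. This disproves a conjecture stated by Oikhberg, Taylor, Tradacete and Troitsky.

## 1. Introduction

Scalars are real, and $L_1$ denotes an arbitrary space $L_1(\mu)$. The free Banach lattice $\mathrm{FBL}[E]$ of [ART] is generated as a closed sublattice by an isometric copy $\{\delta_x:x\in E\}$ of $E$. Every operator $T$ from $E$ into a Banach lattice extends to a lattice homomorphism $\widehat T$ on $\mathrm{FBL}[E]$ of the same norm. Given $p\ge2$, we put
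$$\frac1r=\frac12+\frac1p,\qquad \frac1s=1-\frac1r=\frac12-\frac1p .$$

### Previous results

The main theorem of [ATV] says that $(|\delta_{e_i}|)$ in $\mathrm{FBL}[\ell_p]$, $p>2$, is equivalent to the $\ell_r$ basis. The same holds for $c_0$ with $r=2$. The paper also proves [ATV, Theorem 7] that $\mathrm{FBL}[E]$ is WCG under the following condition.

**(N)** $E$ has a bounded linearly dense subset $G$ such that $(|\delta_{x_j}|)$ is weakly null for every sequence of distinct $x_j\in G$.

Hence $\mathrm{FBL}[\ell_p(\Gamma)]$ is WCG for $p>2$. For $p\le2$ it contains $\ell_1(\Gamma)$ [ART].

The strongest later results that I know are due to Oikhberg, Taylor, Tradacete and Troitsky [OTTT].

* For *nonnegative* $a_i$, they express $\|\sum a_i|\delta_{x_i}|\|$ as a 1-summing norm, and recover the estimates of [ATV].
* They show that the moduli of a normalized basis with a lower 2-estimate are equivalent to the $\ell_1$ basis. The converse holds for unconditional bases.
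* They compute the moduli of certain sequences in $L_1$, including branches of the Haar system.
* They show that every seminormalized weakly null sequence has a subsequence whose moduli are basic.
* They show that $E$ embeds in a WCG space if $\mathrm{FBL}[E]$ is LWCG, that is, generated as a closed sublattice by a weakly compact set. Their introduction states the conjecture that **$\mathrm{FBL}[E]$ is LWCG if and only if $E$ is WCG.**

### New results

Let $(g_i)$ be independent standard Gaussians and $(\epsilon_i)$ independent random signs. A space $E$ has type 2 and cotype $p$, with Gaussian constants $\tau$ and $\kappa$, if all finite families in $E$ satisfy
$$\kappa^{-1}\Big(\sum\|z_i\|^p\Big)^{1/p}\le\Big(\mathbb E\Big\|\sum g_iz_i\Big\|^2\Big)^{1/2}\le\tau\Big(\sum\|z_i\|^2\Big)^{1/2}.$$
Examples are the subspaces of $\ell_p$, $L_p$ and the Schatten class $S_p$, for $2\le p<\infty$.

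**Theorem A.** *Let $E$ have type 2 and cotype $p<\infty$. Let $(x_i)$ be any sequence in $E$, and put $d_i=\operatorname{dist}(x_i,\operatorname{span}\{x_j:j\ne i\})$.*

1. *For all finitely supported scalars $(a_i)$, of arbitrary signs,*
$$\Big\|\sum a_i|\delta_{x_i}|\Big\|\ge\frac1{2\tau\kappa}\Big(\sum|a_id_i|^r\Big)^{1/r}.$$
2. *Suppose $\inf d_i>0$. Then $(|\delta_{x_i}|)$ is equivalent to the $\ell_r$ basis if and only if there is $K$ such that $\mathbb E\|\sum\epsilon_it_ix_i\|\le K\|t\|_p$ for all finitely supported $t$.*

The $\ell_r$ theorem of [ATV] is the case $x_i=e_i\in\ell_p$. Here $(x_i)$ need not be unconditional, basic or complemented, so the estimate cannot be reduced to positive coefficients.

In Hilbert space, part (1) gives $\|\sum a_i|\delta_{x_i}|\|\ge\frac12\sum|a_i|d_i$, and the constant $\frac12$ is optimal. In particular, **every** normalized Schauder basis of $\ell_2$ has moduli equivalent to the $\ell_1$ basis.

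**Theorem B.**

1. *Every martingale difference sequence $(f_i)$ in $L_1$ satisfies*
$$\Big\|\sum a_i|\delta_{f_i}|\Big\|_{\mathrm{FBL}[L_1]}\ge\frac14\sum|a_i|\,\|f_i\|_1 .$$
*In particular, the moduli of the whole normalized Haar basis are equivalent to the $\ell_1$ basis.*

2. *If $(x_n)$ is weakly null in a Banach space $E$, then either $(|\delta_{x_n}|)$ is weakly null or it has a subsequence equivalent to the $\ell_1$ basis.*

A Banach space is *weakly Lindelöf determined* (WLD) if it has a linearly dense subset on which every functional has countable support. Let $\mathfrak b$ be the least cardinality of a subset of $\mathbb N^{\mathbb N}$ that is unbounded for eventual domination. Thus $\omega_1\le\mathfrak b\le\mathfrak c$.

**Theorem C.** *Let $E$ be any Banach space.*

1. *The following are equivalent:*
   * *(i) $\mathrm{FBL}[E]$ is WLD;*
   * *(ii) $E$ is WLD and $\mathrm{FBL}[E]$ contains no isomorphic copy of $\ell_1(\omega_1)$;*
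   * *(iii) $E$ is WLD and every operator $E\to L_1$ has separable range.*
2. *$\mathrm{FBL}[E]$ embeds in a WCG space if and only if there is a linearly dense $G\subset B_E$ with the following property. For every $\varepsilon>0$ one can write $G=\bigcup_nG_n^\varepsilon$ so that $\{x\in G_n^\varepsilon:\|Tx\|>\varepsilon\}$ is finite for every $n$ and every contraction $T:E\to L_1$.*
3. *If $\operatorname{dens}E<\mathfrak b$, then $\mathrm{FBL}[E]$ is WCG if and only if (N) holds.*

**Theorem D.** *There is a Banach space $E$ of density $\mathfrak b$ such that $\mathrm{FBL}[E]$ is WCG but $E$ is not WCG. On the other hand, if $\operatorname{dens}E<\mathfrak b$ and $\mathrm{FBL}[E]$ is LWCG, then $E$ is WCG.*

So the conjecture fails in ZFC, even with WCG in place of LWCG. Since (N) implies that $E$ is WCG, the density bound in Theorem C(3) is also optimal.

## 2. Testing with operators into $L_1$

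The norm formula of [ART] and the universal property give $\|f\|=\sup_T\|\widehat Tf\|_1$, where $T$ runs over the contractions $E\to L_1$. For such $T$, the positive functional $\varphi_T(f)=\int\widehat Tf$ has norm at most one, and $\varphi_T(|\delta_x|)=\|Tx\|$. Therefore
$$\Big|\sum a_i\|Tx_i\|\Big|\le\Big\|\sum a_i|\delta_{x_i}|\Big\|. \tag{2.1}$$

Conversely, let $\varphi\in B_{\mathrm{FBL}[E]^*}$. The lattice seminorm $f\mapsto|\varphi|(|f|)$ is additive on the positive cone. Kakutani's representation theorem therefore gives a contraction $T:E\to L_1$ with
$$|\varphi|(|\delta_x|)=\|Tx\|\qquad(x\in E). \tag{2.2}$$
Thus $(|\delta_{x_n}|)$ is weakly null exactly when $\|Tx_n\|\to0$ for every $T:E\to L_1$.

When the functions under consideration live on a $\sigma$-finite set, we may restrict to that set and change density, so that $\mu$ is a probability measure. This always applies to countably many functions.

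Next, fix $a_1,\dots,a_n$. Let $P_+$ be the coordinate projection of $\ell_2^n$ onto $\{i:a_i\ge0\}$, and let $P_-=I-P_+$. For every operator $S:E\to\ell_2^n$,
$$\sum a_i\big(\|P_+Sx_i\|-\|P_-Sx_i\|\big)\le\sqrt2\,\|S\|\,\Big\|\sum a_i|\delta_{x_i}|\Big\|. \tag{2.3}$$
To see this, let $J:\ell_2^n\to L_1$ be the Gaussian isometric embedding. The operator $T=(JP_+S,JP_-S)$ into $L_1\oplus_1L_1$ has norm at most $\sqrt2\|S\|$. Compose $\widehat T$ with the norm-one functional $(f,h)\mapsto\int f-\int h$.

Finally, in every Banach space,
$$\Big\|\sum\lambda_it_i|\delta_{x_i}|\Big\|\le\sqrt2\,\|\lambda\|_2\;\mathbb E\Big\|\sum\epsilon_it_ix_i\Big\|. \tag{2.4}$$
Indeed, let $T:E\to L_1$ be a contraction. Cauchy–Schwarz and Khintchine's inequality with Szarek's constant [S] give
$$\int\sum|\lambda_it_iTx_i|\le\|\lambda\|_2\int\Big(\sum t_i^2(Tx_i)^2\Big)^{1/2}\le\sqrt2\,\|\lambda\|_2\,\mathbb E\Big\|T\sum\epsilon_it_ix_i\Big\|.$$
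This is the argument of [ATV, Lemma 3], with Khintchine's inequality in place of Grothendieck's.

## 3. Proof of Theorem A

For an operator $u$, let $\gamma_2(u)$ be the infimum of $\|V\|\|R\|$ over all factorizations $u=VR$ through a Hilbert space. The following lemma takes the place of unconditionality.

**Lemma 1.** *Let $E$ be any Banach space. Suppose $u:E\to\ell_\infty^n$ satisfies $ux_i=b_ie_i$ for $i\le n$, with $b_i\ge0$. Then*
$$\sum_{i\le n}|a_i|b_i\le2\gamma_2(u)\Big\|\sum_{i\le n}a_i|\delta_{x_i}|\Big\|.$$

*Proof.* Write $u=VR$, with $R:E\to H$ and $\|V:H\to\ell_\infty^n\|\le1$. From now on regard $V$ as an operator into $\ell_2^n$. The positive semidefinite matrix $M=VV^*$ has diagonal entries at most one.

Put $Q=2(2I+M)^{-1}$. Since $(2+\lambda)^2\ge8\lambda$ for $\lambda\ge0$, the spectral theorem gives
$$QMQ\le\tfrac12I,\qquad(I-Q)^2\le\tfrac18M .$$
By the first inequality, $S=QVR:E\to\ell_2^n$ has norm at most $\|R\|/\sqrt2$. By the second,
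$$Sx_i=b_i(e_i+w_i),\qquad\|w_i\|^2=\|(I-Q)e_i\|^2\le\tfrac18 .$$
Hence $\|P_+w_i\|+\|P_-w_i\|\le\frac12$. For either sign of $a_i$, it follows that
$$a_i\big(\|P_+Sx_i\|-\|P_-Sx_i\|\big)\ge|a_i|b_i\big(1-\|P_+w_i\|-\|P_-w_i\|\big)\ge\tfrac12|a_i|b_i .$$
Sum over $i$, apply (2.3), and take the infimum over factorizations. ∎

For finite families in $E$, write $(y_j)\prec(z_k)$ if $\sum x^*(y_j)^2\le\sum x^*(z_k)^2$ for all $x^*\in E^*$. We use two standard facts.

* If $(y_j)\prec(z_k)$, then $\mathbb E\|\sum g_jy_j\|^2\le\mathbb E\|\sum g_kz_k\|^2$. Indeed, the second Gaussian vector is distributed as the first plus an independent centred Gaussian vector.
* The Lindenstrauss–Pełczyński criterion [P, Chapter 2]: $\gamma_2(u)\le C$ if $\sum\|uy_j\|^2\le C^2\sum\|z_k\|^2$ whenever $(y_j)\prec(z_k)$.

The next proof follows the pattern of Kwapień's theorem on type 2 and cotype 2.

**Lemma 2.** *Let $E$ be as in Theorem A, and let $x_1^*,\dots,x_n^*\in B_{E^*}$. The operator $u:E\to\ell_\infty^n$ given by $ux=(b_ix_i^*(x))_i$ satisfies $\gamma_2(u)\le\tau\kappa\|b\|_s$.*

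*Proof.* Let $(y_j)\prec(z_k)$. Partition the indices $j$ into sets $J_1,\dots,J_n$ so that $\|uy_j\|=|b_ix_i^*(y_j)|$ for $j\in J_i$. Choose $w_i=\sum_{j\in J_i}c_jy_j$ with
$$\sum_{j\in J_i}c_j^2\le1,\qquad x_i^*(w_i)^2=\sum_{j\in J_i}x_i^*(y_j)^2 .$$
By Cauchy–Schwarz, $(w_i)\prec(y_j)\prec(z_k)$. Hölder's inequality, cotype, Gaussian comparison and type now give
$$\sum_j\|uy_j\|^2\le\sum_ib_i^2\|w_i\|^2\le\|b\|_s^2\Big(\sum_i\|w_i\|^p\Big)^{2/p}\le\|b\|_s^2\kappa^2\tau^2\sum_k\|z_k\|^2 .$$
The criterion applies. ∎

**Proof of A(1).** By Hahn–Banach, choose $x_i^*\in B_{E^*}$ with $x_i^*(x_i)=d_i$ and $x_i^*(x_j)=0$ for $j\ne i$. For $b\ge0$ with $\|b\|_s\le1$, the two lemmas give
$$\sum|a_i|d_ib_i\le2\tau\kappa\Big\|\sum a_i|\delta_{x_i}|\Big\|.$$
Take the supremum over $b$. ∎

**Proof of A(2).** Suppose that $K$ exists. Apply (2.4) with $\lambda_i=\operatorname{sgn}(a_i)|a_i|^{r/2}$ and $t_i=|a_i|^{r/p}$. This gives $\|\sum a_i|\delta_{x_i}|\|\le\sqrt2K\|a\|_r$. The lower estimate is part (1).

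Conversely, suppose $\|\sum a_i|\delta_{x_i}|\|\le C\|a\|_r$ for all $a$. Fix $t\in\mathbb R^n$ with $\|t\|_p\le1$. If $S$ maps $E$ into a Hilbert space, then (2.1) and the Gaussian embedding give $\|(\|Sx_i\|)_i\|_s\le C\|S\|$. By Hölder,
$$\sum t_i^2\|Sx_i\|^2\le C^2\|S\|^2. \tag{3.1}$$

Choose norming functionals for the $2^n$ vectors $\sum\pm t_ix_i$, and take the quotient of $E$ by their common kernel. This preserves the norms of these vectors, the type 2 inequality, and (3.1). So we may assume $\dim E<\infty$.

In the space of symmetric tensors over $E$, let $\mathcal P$ be the positive semidefinite cone. We claim that
$$\sum t_i^2\,x_i\otimes x_i\in C^2\operatorname{conv}\{z\otimes z:z\in B_E\}-\mathcal P .$$
The right side is closed and convex. If the claim failed, a symmetric bilinear form on $E$ would strictly separate the left side from it. This form is bounded above on $-\mathcal P$, hence positive semidefinite. It therefore equals $\langle Sx,Sy\rangle$ for some $S$, and this $S$ violates (3.1).

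Thus $(t_ix_i)\prec(z_k)$ for some family with $\sum\|z_k\|^2\le C^2$. Consequently
$$\mathbb E\Big\|\sum\epsilon_it_ix_i\Big\|\le\sqrt{\pi/2}\;\mathbb E\Big\|\sum g_it_ix_i\Big\|\le\sqrt{\pi/2}\,\tau C .\qquad∎$$

**Remarks on constants.** For two unit vectors at angle $\theta$ in Hilbert space, $d_1=d_2=\sin\theta$, while
$$\big\||\delta_{x_1}|-|\delta_{x_2}|\big\|\le\|x_1-x_2\|=2\sin(\theta/2).$$
Letting $\theta\to0$ shows that the factor $\frac12$ in A(1) cannot be improved.

For the unit vectors of $\ell_p$, or of $c_0$ with $p=\infty$, use (2.3) with $S$ diagonal, together with (2.4). The result is
$$2^{-1/2}\|a\|_r\le\Big\|\sum a_i|\delta_{e_i}|\Big\|\le2^{1/2}\|a\|_r .$$
The upper constant improves the Grothendieck constant in [ATV]. The lower constant is optimal, because $\||\delta_{e_1}|-|\delta_{e_2}|\|\le2^{1/p}=2^{-1/2}2^{1/r}$. So the lower constant $1$ stated in [ATV, Theorem 5] should be read for coefficients of one sign.

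## 4. Proof of Theorem B

**(1)** Let $f_1,\dots,f_n$ be martingale differences, with conditional expectations $\mathbb E_i$. After applying the isometry given by multiplication by an independent sign, we may assume $\mathbb E_0f_1=0$, where $\mathbb E_0$ is the mean. Put
$$\rho_i=\tfrac12\big(\operatorname{sgn}f_i-\mathbb E_{i-1}\operatorname{sgn}f_i\big).$$
Then $(\rho_i)$ is adapted, $|\rho_i|\le1$, $\mathbb E_{i-1}\rho_i=0$, and $\int f_i\rho_i=\frac12\|f_i\|_1$.

For $A\subset\{1,\dots,n\}$, define $R_A:L_1\to L_1(\{-1,1\}^n)$ by the Riesz product
$$(R_Af)(\epsilon)=\int f\prod_{i\in A}(1+\epsilon_i\rho_i)\,d\mu .$$
The kernel is nonnegative and has mean one in $\epsilon$, so $R_A$ is a contraction.

In the integral defining $R_Af_j$, the factors with $i>j$ can be removed by successive conditioning, starting from the last one. If $j\notin A$, conditioning once more gives $R_Af_j=0$. If $j\in A$, then
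$$\|R_Af_j\|_1\ge\mathbb E_\epsilon\big[\epsilon_j(R_Af_j)(\epsilon)\big]=\int f_j\rho_j=\tfrac12\|f_j\|_1 .$$
Apply (2.1) with $A=\{i:a_i>0\}$ and with $A=\{i:a_i<0\}$, and average the two bounds. This proves (1).

Using $R_AT$ in place of $R_A$ gives slightly more. If $T:E\to L_1$ is a contraction and $\|Tx_i-f_i\|\le\eta$ for all $i$, then
$$\Big\|\sum a_i|\delta_{x_i}|\Big\|\ge\sum|a_i|\big(\tfrac14\|f_i\|_1-\eta\big). \tag{4.1}$$

**(2)** Suppose $(|\delta_{x_n}|)$ is not weakly null. By (2.2), after passing to a subsequence, there is a contraction $T:E\to L_1(\mu)$ with $\|Tx_n\|\ge\varepsilon>0$. We may take $\mu$ to be a probability measure.

Since $(Tx_n)$ is weakly null, we can recursively choose increasing indices $n_j$ and increasing finite $\sigma$-algebras such that
$$\|\mathbb E_{j-1}Tx_{n_j}\|\le\varepsilon/20,\qquad\|Tx_{n_j}-\mathbb E_jTx_{n_j}\|\le\varepsilon/20 .$$
Apply (4.1) to $f_j=(\mathbb E_j-\mathbb E_{j-1})Tx_{n_j}$ with $\eta=\varepsilon/10$. It gives $\|\sum a_j|\delta_{x_{n_j}}|\|\ge\frac\varepsilon8\sum|a_j|$. ∎

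## 5. Proof of Theorem C

We use the following known facts. Subspaces of WLD spaces are WLD, and $\ell_1(\omega_1)$ is not WLD [HMVZ, Chapter 5]. We also use this characterization from [FGMZ].

**(S)** A Banach space $X$ embeds in a WCG space if and only if there is a linearly dense $G\subset B_X$ with the following property. For every $\varepsilon>0$, one can write $G=\bigcup_nG_n^\varepsilon$ so that $\{x\in G_n^\varepsilon:|x^*(x)|>\varepsilon\}$ is finite for all $n$ and all $x^*\in B_{X^*}$.

The next lemma turns lattice generators into linear generators. Its proof is a Hoeffding-type decomposition.

**Lemma 3.** *Let a set $D$ generate a Banach lattice $X$ as a closed sublattice. There is a linearly dense family $(h_{F,j})$ in $X$, indexed by the nonempty finite sets $F\subset D$ and by $j\in\mathbb N$, such that $|h_{F,j}|\le|f|$ for all $f\in F$. Consequently, for $\varphi\in X^*$ and $\varepsilon\ge0$,*
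$$|\varphi(h_{F,j})|>\varepsilon\ \Longrightarrow\ F\subset\{f\in D:|\varphi|(|f|)>\varepsilon\}. \tag{5.1}$$

*Proof.* Let $\mathcal L_k$ be the countable set of functions on $\mathbb R^k$ built from the coordinates by rational linear combinations and lattice operations. Identities and inequalities between such expressions that hold in $\mathbb R$ hold in every vector lattice.

Fix an ordering of each $F=\{f_1,\dots,f_k\}$. Let $(h_{F,j})_j$ list the elements $P(f_1,\dots,f_k)$ with $P\in\mathcal L_k$ and $|P(t)|\le\min_i|t_i|$.

To prove linear density, take any $P\in\mathcal L_k$. Let $Z_i$ be the operation of setting the $i$-th variable equal to zero. These operations are commuting idempotents, and
$$P=\sum_{A\subset\{1,\dots,k\}}P_A,\qquad P_A=\prod_{i\in A}(I-Z_i)\prod_{i\notin A}Z_i\,P .$$
We have $P_\emptyset=0$. For $A\neq\emptyset$, the function $P_A$ is a rational lattice-linear expression in the variables from $A$. It is Lipschitz and vanishes whenever one of these variables is zero. Hence $|P_A(t)|\le m\min_{i\in A}|t_i|$ for some integer $m$.

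So $P(f_1,\dots,f_k)$ lies in the span of the family whenever $f_1,\dots,f_k\in D$ are distinct. Such elements are dense in $X$. ∎

Call a bounded set $D\subset X$ *absolutely null* if $\{f\in D:|\varphi|(|f|)>\varepsilon\}$ is finite for all $\varphi\in X^*$ and $\varepsilon>0$. Equivalently, every sequence of distinct elements of $D$ has a subsequence with weakly null moduli. The following is the abstract form of [ATV, Theorem 7].

**Corollary 4.** *A Banach lattice generated as a closed sublattice by countably many absolutely null sets is WCG.*

*Proof.* Rescale the $n$-th set into $\frac1nB_X$. The union $D\subset B_X$ is then absolutely null. By (5.1), every weak neighbourhood of $0$ contains all but finitely many of the vectors $h_{F,j}/j$. Together with $0$, these vectors form a linearly dense weakly compact set. ∎

### Proof of C(1)

The implication (i)⇒(ii) follows from the facts above. For the other implications, fix a linearly dense $G\subset B_E$ on which every functional has countable support. An operator on $E$ with separable range vanishes on all but countably many points of $G$, because countably many functionals separate the points of its range.

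**(iii)⇒(i).** Apply Lemma 3 to $D=\{\delta_x:x\in G\}$. By (2.2), and by (5.1) with $\varepsilon=0$, every functional vanishes on all but countably many $h_{F,j}$.

**(ii)⇒(iii).** Suppose that a contraction $T:E\to L_1(\mu)$ has nonseparable range.

We first show that its range lives on a $\sigma$-finite set. Otherwise we can choose $x_\alpha\in G$, $\alpha<\omega_1$, such that the disjoint sets
$$A_\alpha=\{Tx_\alpha\ne0\}\setminus\bigcup_{\beta<\alpha}\{Tx_\beta\ne0\}$$
have positive measure. Put $\psi_\alpha(f)=\int_{A_\alpha}f\operatorname{sgn}(Tx_\alpha)$. Then
$$\sum_\alpha|\psi_\alpha(f)|\le\|f\|_1,\qquad\psi_\alpha(Tx_\alpha)>0,\qquad\psi_\beta(Tx_\alpha)=0\quad(\beta>\alpha).$$
We can therefore choose signs recursively so that $\psi=\sum_\alpha\pm\psi_\alpha$ is nonzero at every $Tx_\alpha$. Then $T^*\psi$ has uncountable support on $G$, a contradiction.

So we may assume that $\mu$ is a probability measure. For some $\varepsilon>0$, the set $G'=\{x\in G:\|Tx\|\ge\varepsilon\}$ is uncountable.

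We choose $y_\alpha\in G'$, $\alpha<\omega_1$, recursively. The $\sigma$-algebra $\mathcal F_\alpha$ generated by $\{Ty_\beta:\beta<\alpha\}$ is countably generated. Hence $x\mapsto\mathbb E(Tx\mid\mathcal F_\alpha)$ has separable range, and we can pick $y_\alpha\in G'$ in its kernel.

Every finite subfamily of $(Ty_\alpha)$, taken in increasing order, is a martingale difference sequence. By (4.1), $(|\delta_{y_\alpha}|)$ is equivalent to the basis of $\ell_1(\omega_1)$. This contradicts (ii). ∎

### Proof of C(2)

Suppose $G$ has the stated property. We may assume that $G_n^\varepsilon$ increases with $n$. Apply Lemma 3 to $D=\delta(G)$. The resulting family lies in the unit ball and is covered by the countably many sets
$$\{h_{F,j}:F\subset\delta(G_n^\varepsilon)\},\qquad n,j\in\mathbb N.$$
By (2.2) and (5.1), these sets satisfy the condition in (S).

Conversely, let $\mathrm{FBL}[E]$ be a subspace of a WCG space $W$. After renorming $W$, the inclusion is isometric. Choose a weakly compact $K\subset W$ such that $\bigcup_m mK$ is dense.

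Since $E$ also embeds in $W$, it has a linearly dense set $G\subset B_E$ with decompositions as in (S). Given $\varepsilon>0$, put $\eta=\varepsilon/9$ and cover $G$ by the sets
$$G_{n,m}=\{x\in G_n^\eta:\operatorname{dist}(|\delta_x|,mK)<\eta\}.$$
We show that these sets have the required property. Suppose not. Then there are a contraction $T:E\to L_1(\mu)$ and distinct $x_j\in G_{n,m}$ with $\|Tx_j\|>\varepsilon$ for all $j\in\mathbb N$. We may take $\mu$ to be a probability measure.

Choose $k_j\in mK$ within $\eta$ of $|\delta_{x_j}|$. Passing to a subsequence, assume $k_j\to k$ weakly. By Mazur's theorem, some convex combination $\sum_{i\le N}c_i|\delta_{x_i}|$ is within $2\eta$ of $k$. For any contraction $T':E\to L_1$, extend $\varphi_{T'}$ to $W$ by Hahn–Banach and evaluate it at these vectors. This gives
$$\limsup_j\|T'x_j\|\le\max_{i\le N}\|T'x_i\|+3\eta .$$

Let $P$ be a conditional expectation onto a finite $\sigma$-algebra such that $\|(I-P)Tx_i\|\le\eta$ for $i\le N$. Taking $T'=\frac12(I-P)T$, we obtain
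$$\limsup_j\|(I-P)Tx_j\|\le7\eta .$$
The function $x\mapsto\|PTx\|_1$ is a maximum of finitely many functionals in $B_{E^*}$. Since the $x_j$ are distinct points of $G_n^\eta$, we have $\limsup_j\|PTx_j\|\le\eta$. Hence $\limsup_j\|Tx_j\|\le8\eta<\varepsilon$, a contradiction. ∎

### Proof of C(3)

Condition (N) is sufficient by Corollary 4. Conversely, suppose $\mathrm{FBL}[E]$ is WCG. Take $G$ as in part (2), with increasing decompositions. Passing to a linearly dense subset, assume $|G|<\mathfrak b$.

For $x\in G$, put $\nu_x(k)=\min\{n:x\in G_n^{1/k}\}$. Some $\beta\in\mathbb N^{\mathbb N}$ eventually dominates every $\nu_x$. Therefore $G$ is the union of the sets
$$H_m=\{x\in G:\nu_x(k)\le\beta(k)+m\text{ for all }k\}=\bigcap_kG^{1/k}_{\beta(k)+m}.$$
By (2.2), each $\delta(H_m)$ is absolutely null. So $\bigcup_m\frac1mH_m$ witnesses (N). ∎

Applied to the decompositions in (S), the same argument gives the known fact that a subspace of a WCG space is itself WCG if its density is less than $\mathfrak b$ (cf. [A]). By [OTTT], $E$ embeds in a WCG space whenever $\mathrm{FBL}[E]$ is LWCG. This proves the second assertion of Theorem D.

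## 6. The counterexample

The construction is inspired by Argyros's non-WCG subspace of a WCG space (see [F, §1.6]). The new feature is a family of corrections $\pm2^{-n}y_{\sigma,n}$ that make sequences of generators weakly null. The required signs depend on the sequence, so no fixed linear correction works. Lattice operations handle all choices of signs at once.

### The space

Fix an unbounded family $B\subset\mathbb N^{\mathbb N}$ of increasing functions, with $|B|=\mathfrak b$. It has the following property.

**(U)** For every infinite $I\subset\mathbb N$ and every $h:I\to\mathbb N$, some $\beta\in B$ satisfies $\beta(n)>h(n)$ for infinitely many $n\in I$.

Indeed, otherwise $n\mapsto h(\min(I\cap[n,\infty)))$ would eventually dominate every member of $B$.

Let $\Sigma=B\times B$, and write $\sigma=(\alpha_\sigma,\beta_\sigma)$. Consider pairs $z=(u,v)$ of real functions on $\Sigma\times\mathbb N$, where $\mathbb N=\{1,2,\dots\}$. With $\sup\emptyset=0$, put
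$$U_n(z)=\sum_k\sup\{|u(\sigma,n)|:\alpha_\sigma(n)=k\},$$
$$V_n(z)=\sup_k\sum_l\sup\{|v(\sigma,n)|:\alpha_\sigma(n)=k,\ \beta_\sigma(n)=l\}.$$
Let $Z$ be the Banach space of pairs for which
$$\|z\|=\sup_n\max\{U_n(z),V_n(z)\}<\infty .$$
Denote its unit vectors by $u_{\sigma,n},v_{\sigma,n}$ and its coordinate functionals by $u^*_{\sigma,n},v^*_{\sigma,n}$. Define
$$x_\sigma=\sum_{n\ge1}2^{-n}(u_{\sigma,n}+v_{\sigma,n}),\qquad y_{\sigma,n}=u_{\sigma,n}-v_{\sigma,n},$$
and
$$E=\overline{\operatorname{span}}\{x_\sigma,\ y_{\sigma,n}:\sigma\in\Sigma,\ n\in\mathbb N\}\subset Z .$$
We have $\|y_{\sigma,n}\|=1$. There are $\mathfrak b$ generators and the vectors $y_{\sigma,1}$ are 1-separated, so $\operatorname{dens}E=\mathfrak b$.

### $E$ is not WCG

The functional
$$\xi_\sigma=2^{n-1}(u^*_{\sigma,n}+v^*_{\sigma,n})\big|_E \tag{6.1}$$
equals $1$ at $x_\sigma$ and vanishes at all other generators. It is therefore nonzero and independent of $n$.

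Let $K\subset E$ be weakly compact. For each $n$ there is $h(n)$ such that
$$\alpha_\sigma(n)>h(n)\ \Longrightarrow\ \sup_K|u^*_{\sigma,n}|\le4^{-n}. \tag{6.2}$$
Otherwise there are $\sigma_j$ with pairwise distinct values $\alpha_{\sigma_j}(n)$ and with $\sup_K|u^*_{\sigma_j,n}|>4^{-n}$. The map $z\mapsto(u^*_{\sigma_j,n}(z))_j$ is then a contraction into $\ell_1$. By Schur's theorem, the image of $K$ is norm compact. Its coordinates therefore tend to zero uniformly, a contradiction.

The same argument, using $V_n$, gives numbers $h(n,k)$ such that
$$\alpha_\sigma(n)=k,\quad\beta_\sigma(n)>h(n,k)\ \Longrightarrow\ \sup_K|v^*_{\sigma,n}|\le4^{-n}. \tag{6.3}$$

By (U), choose $\alpha\in B$ such that $I=\{n:\alpha(n)>h(n)\}$ is infinite. By (U) again, choose $\beta\in B$ with $\beta(n)>h(n,\alpha(n))$ for infinitely many $n\in I$.

For $\sigma=(\alpha,\beta)$, formulas (6.1)–(6.3) give $\sup_K|\xi_\sigma|\le2^{-n}$ for infinitely many $n$. So $\xi_\sigma$ vanishes on $K$, and $K$ is not linearly dense in $E$.

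### $\mathrm{FBL}[E]$ is WCG

Call a sequence $(w_j)$ in $E$ *$c_0$-dominated* if $\|\sum c_jw_j\|\le\max|c_j|$ for all finitely supported $c$. For such a sequence, (2.4) gives $\|\sum a_j|\delta_{w_j}|\|\le\sqrt2\|a\|_2$. Hence $(|\delta_{w_j}|)$ is weakly null.

For $\sigma\in\Sigma$ and $N\in\mathbb N$, define
$$q_{\sigma,N}=\sum_{n>N}2^{-n}|\delta_{y_{\sigma,n}}|,\qquad f_{\sigma,N}=(\delta_{x_\sigma}-q_{\sigma,N})^+-(-\delta_{x_\sigma}-q_{\sigma,N})^+ .$$
The corresponding relations for real numbers give
$$|f_{\sigma,N}|=(|\delta_{x_\sigma}|-q_{\sigma,N})^+,\qquad\|f_{\sigma,N}-\delta_{x_\sigma}\|\le\|q_{\sigma,N}\|\le2^{-N}. \tag{6.4}$$

For each $N$, partition $\Sigma$ into countably many classes according to the values $(\alpha_\sigma(n),\beta_\sigma(n))_{n\le N}$.

**Claim.** *For each $N$ and each such class $\Delta$, the sets $\{\delta_{y_{\sigma,N}}:\sigma\in\Delta\}$ and $\{f_{\sigma,N}:\sigma\in\Delta\}$ are absolutely null.*

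*Proof.* Both sets lie in the unit ball. Let $\sigma_j\in\Delta$ be distinct. The values $\alpha_{\sigma_j}(N)$ and $\beta_{\sigma_j}(N)$ do not depend on $j$, so $(y_{\sigma_j,N})_j$ is $c_0$-dominated. This settles the first set.

For the second set, pass to a diagonal subsequence such that, for every $n$, the sequence $(\alpha_{\sigma_j}(n))_{j\ge n}$ is either constant or injective. Put $\theta_n=1$ in the constant case and $\theta_n=-1$ in the injective case. Let
$$w_j=x_{\sigma_j}+\sum_{n>N}\theta_n2^{-n}y_{\sigma_j,n}\in E .$$
Consider a finite sum $z=\sum c_jw_j$ with $|c_j|\le1$. There are three cases for each level $n$.

* If $n\le N$, all $\sigma_j$ have the same pair of values at $n$. Hence $U_n(z),V_n(z)\le2^{-n}$.
* If $n>N$ and $\theta_n=1$, the level-$n$ part of $w_j$ is $2^{1-n}u_{\sigma_j,n}$. The numbers $\alpha_{\sigma_j}(n)$ take at most $n$ different values. Hence $U_n(z)\le n2^{1-n}\le1$ and $V_n(z)=0$.
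* If $n>N$ and $\theta_n=-1$, the level-$n$ part of $w_j$ is $2^{1-n}v_{\sigma_j,n}$. Each value of $\alpha_{\sigma_j}(n)$ occurs for at most $n$ indices $j$. Hence $V_n(z)\le n2^{1-n}\le1$ and $U_n(z)=0$.

Thus $(w_j)$ is $c_0$-dominated. Moreover, $|\delta_{x_{\sigma_j}}|\le|\delta_{w_j}|+q_{\sigma_j,N}$. By (6.4),
$$0\le|f_{\sigma_j,N}|\le|\delta_{w_j}| .$$
The right side is weakly null, and therefore so is $(|f_{\sigma_j,N}|)$. This proves the claim. ∎

The claim provides countably many absolutely null sets. The closed sublattice they generate contains every $\delta_{y_{\sigma,N}}$. By (6.4), it also contains every $\delta_{x_\sigma}$. It is therefore all of $\mathrm{FBL}[E]$, which is WCG by Corollary 4. This completes the proof of Theorem D. ∎

By the universal property, every Banach lattice generated by a continuous linear image of this space $E$ is WCG. In particular, all the free $q$-convex lattices $\mathrm{FBL}^{(q)}[E]$, $1\le q\le\infty$, studied in [OTTT] are WCG. The same space thus refutes the $q$-convex versions of the conjecture.
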